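\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{asser}{Assertion}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title[Hitting times and the soft topology]{Hitting times and the soft topology\\ for limits of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Landim's soft topology from countable to locally compact state spaces. We prove that projections of strong Markov processes converge in this topology if and only if the hitting times of small sets converge and do not degenerate. No tightness is assumed and nothing is assumed about the limit. For countably many wells, only the law of the time needed to go from one well to another is involved. We deduce a resolvent criterion which allows instantaneous states and uncountable state spaces, and a necessary and sufficient condition for the convergence of trap models on arbitrary finite networks.
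\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

When a Markov process is observed through a coarse variable, the observed path often makes many brief excursions. They leave no mark on the limit, but they rule out convergence in the Skorohod topology. Landim \cite{L} introduced the soft topology to deal with them, and reduced weak convergence in this topology to the Skorohod convergence of an infinite family of auxiliary processes. We show that much less has to be checked: the convergence of the whole path is equivalent to the convergence of the laws of single hitting times. This remains true when the coarse variable takes uncountably many values. We first describe the setting and the known criteria.

\smallskip\noindent{\bf 1. Order parameters.}
Let $S$ be a locally compact, separable metric space, and let $S_{\mf d}=S\cup\{\mf d\}$ be its one-point compactification, the point $\mf d$ being isolated if $S$ is compact. We choose the metric $d$ of $S$ so that closed balls are compact. We call $S$ \emph{discrete} if it is $\bb N$ or $S_m=\{1,\dots,m\}$, with $d(x,y)=|x-y|$. Denote by $C_c^+$ the non-negative continuous functions on $S$ with compact support. Functions on $S$ are extended by $0$ at $\mf d$.

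For $N\ge1$, let $\eta^N(t)$ be a strong Markov process on a space $E_N$. To be precise, it is a Borel right process with infinite lifetime on a Lusin space, and functions on $E_N$ are assumed universally measurable. Its law starting from $\eta$ is $\mb P_\eta$, with expectation $\mb E_\eta$. The time scale is included in the definition of $\eta^N$. Fix Borel maps $\Psi_N:E_N\to S_{\mf d}$. The \emph{order parameter} is
\[
X_N(t)\;=\;\Psi_N(\eta^N(t))\;.
\]
It is usually not Markovian. The sets $\ms E^x_N=\Psi_N^{-1}(x)$, $x\in S$, are the wells, $\ms E_N$ is their union, and $\Delta_N=\Psi_N^{-1}(\mf d)$. We write $\eta_N\to x$ if the points $\eta_N\in E_N$ are defined for infinitely many $N$ and $\Psi_N(\eta_N)\to x\in S$. We assume throughout that
\begin{itemize}
\item[(A1)] the paths of $X_N$ are almost surely soft (Definition \ref{soft});
\item[(A2)] for each $x\in S$ there is a sequence $\eta_N\to x$ defined for all large $N$.
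\end{itemize}
Condition (A1) holds for all non-explosive Markov chains. It also holds if $\eta^N$ is c\`adl\`ag, $\ms E_N$ is closed and $\Psi_N$ is continuous on $\ms E_N$. The space $E=E(\bb R_+,S_{\mf d})$ of soft paths and its topology are constructed in Section \ref{sec2}.

\begin{definition}
\label{conv}
The order parameter \emph{converges softly} if for every $x\in S$ there is a probability measure $P_x$ on $E$ such that the law of $X_N$ under $\mb P_{\eta_N}$ converges weakly to $P_x$ whenever $\eta_N\to x$.
\end{definition}

As in \cite{BL,LMS,KL}, the convergence is required from every starting point in the wells.

\smallskip\noindent{\bf 2. Last visits, traces and resolvents.}
For $S=\bb N$, let $\mf R_m\omega$ be the path which records the last point of $S_m$ visited by $\omega$. The main criterion of Landim, \cite[Theorem 4.1]{L}, states that a sequence of laws converges in the soft topology if and only if its images under every $\mf R_m$ converge in the Skorohod topology. For finitely many wells he deduced, in \cite[Theorem 5.1]{L}, that soft convergence follows from the two conditions of Beltr\'an and Landim \cite{BL}: the trace of $X_N$ on $S$ converges to a Markov chain, and the time spent in $\Delta_N$ is negligible.

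Landim, Marcondes and Seo \cite{LMS} proved, for finite $S$, that these two conditions are equivalent to the convergence of resolvents. Kim and Lee \cite{KL} recently extended this to a countable $S$ and a limit chain with a generator on $C_0$. In their theorem the resolvent condition is supplemented by two compactness conditions, one of which confines the trace to a finite set on bounded time intervals, with high probability. These results concern a countable set of wells and a limit given in advance, and those of \cite{LMS,KL} exclude instantaneous states. Yet uncountable limit spaces occur for condensing zero-range processes \cite{AGL}, and instantaneous states occur for trap models (Example \ref{cycle}).

\smallskip\noindent{\bf 3. Hitting times.}
For a compact set $K\subset S$, let $H_K$ be the first time $t\ge 0$ at which the order parameter belongs to $K$. For $\lambda>0$ and $g\in C_c^+$, set
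\begin{equation}
\label{M}
M^N_\lambda g(\eta)\;=\;\int_0^\infty \mb E_\eta\big[e^{-\lambda H_{\{g\ge a\}}}\big]\,da\;.
\end{equation}
The integration over the level $a$ removes boundary effects. Equivalently, \eqref{M} is the expected supremum of $g(X_N(t))$ up to an independent exponential time of rate $\lambda$. Fix any $\delta>0$, and call $g\in C_c^+$ \emph{small} if its support has diameter less than $\delta$. Consider the following conditions.
\begin{itemize}
\item[(H1)] For every $\lambda>0$ and every small $g$ there is a function $M_\lambda g$ on $S$ such that $M^N_\lambda g(\eta_N)\to M_\lambda g(x)$ whenever $\eta_N\to x$.
\item[(H2)] If $g$ is small and $x\notin\supp g$, then $M_\lambda g(x)\to0$ as $\lambda\to\infty$.
\end{itemize}

Our main result, Theorem \ref{main}, states that \emph{the order parameter converges softly if and only if {\rm (H1)} and {\rm (H2)} hold}. For discrete $S$ the two conditions say that, for $x\ne y$, the time needed to reach the well $\ms E^y_N$ from the well $\ms E^x_N$ converges in law to a variable with values in $(0,\infty]$. Thus, for order parameters, the functional limit theorems required by \cite[Theorem 4.1]{L} can be replaced by the convergence of one-dimensional laws. The existence of the limit is part of the conclusion, and the countability of $S$ is not needed.

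We draw three consequences. For compact $S$ and c\`adl\`ag paths in $S$, hitting times alone characterize Skorohod convergence (Corollary \ref{skor}). Resolvent convergence for a single value of $\lambda$ is equivalent to soft convergence together with a negligible time near $\mf d$ (Theorem \ref{res}). Here the limit may be any conservative Hunt process or any honest standard chain, and no compactness condition is added to the resolvent condition. Finally, trap models on finite networks converge if and only if the capacities between pairs of traps have finite limits (Theorem \ref{trap}).

That hitting probabilities \emph{determine} a transient Markov process up to a time change is due to Glover \cite{Gl} and Fitzsimmons \cite{F}, after Blumenthal, Getoor and McKean \cite{BGM}. Theorem \ref{main} is a continuity theorem in the same spirit, and its proof does not use their results. It borrows two ideas. One is the method of upper and lower limits of Barles and Perthame \cite{BP}. The other is the representation of potentials as expected suprema \cite{EF,FK}, of which we need an elementary approximate version. Iterated exit times were used to describe paths by Harlamov \cite{H}. A different localization of the Skorohod topology, in which paths are stopped at explosion, appears in \cite{GH}.

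In Section \ref{sec2} we construct the topology, prove that it is Polish, and compare it with those of Skorohod and Landim. Section \ref{sec3} contains the comparison principle on which the proof rests. The main results are stated and proved in Section \ref{sec4}, and applied to traces and trap models in Section \ref{sec5}.

\section{The space $E(\bb R_+,S_{\mf d})$}
\label{sec2}

\begin{definition}
\label{soft}
A path $\omega:\bb R_+\to S_{\mf d}$ is \emph{soft} if
\begin{itemize}
\item[{\rm (a)}] $\omega(t)=y$ whenever $t_j\downarrow t$ and $\omega(t_j)\to y\in S$;
\item[{\rm (b)}] for each $t>0$, $\omega(r)$ has at most one cluster point in $S$ as $r\uparrow t$, $r<t$.
\end{itemize}
The set of soft paths is denoted by $\Omega$.
\end{definition}

For $S=\bb N$ these are the soft right-continuous paths with soft left-limits of \cite[Section 2]{L}. Every c\`adl\`ag path is soft.

A \emph{word} is a finite sequence $w=K_1\cdots K_k$ of compact subsets of $S$, called its letters. Its hitting time is
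\[
H_w(\omega)\;=\;\inf\big\{t_k:\ 0\le t_1\le\dots\le t_k,\ \omega(t_i)\in K_i\text{ for all }i\big\}\;\in\;[0,\infty]\;,
\]
and $H_w=0$ for the word with no letters. By Definition \ref{soft}(a), a finite hitting time of a compact set is attained. Hence $H_w$ is obtained by hitting the letters one after the other. If $\vartheta_t$ is the time shift, then
\begin{equation}
\label{shift}
H_{ww'}=H_w+H_{w'}\circ\vartheta_{H_w}\;,\qquad H_w\le t+H_w\circ\vartheta_t\;,
\end{equation}
with equality in the second relation if $k\ge1$ and $t\le H_{K_1}$. For disjoint compact sets $A$, $B$,
\begin{equation}
\label{alt}
H_{wAB}>H_{wA}\ \text{ if }H_{wA}<\infty\;,\qquad \lim_{k\to\infty}H_{(AB)^k}=\infty\;.
\end{equation}
The first property holds because $\omega(H_{wA})\in A$ and hitting times are attained, and the second one follows from Definition \ref{soft}(b).

Write $K\Subset K'$ if $K$ lies in the interior of $K'$. For words of equal length, $\subset$ and $\Subset$ are understood letter by letter.

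Fix a countable dense set $S_0\subset S$. To a finite set $\alpha\subset S_0\times\bb Q$ and to $s\in\bb R$ associate the compact set
\[
\alpha(s)\;=\;\bigcup_{(z,q)\in\alpha}\{y: d(y,z)\le q+s\}\;.
\]
A \emph{pattern} is a finite sequence $v=\alpha_1\cdots\alpha_k$ of such finite sets, and $v(s)$ is the word $\alpha_1(s)\cdots\alpha_k(s)$. The set $\mc V$ of patterns is countable, and $v(s)\Subset v(s')$ for $s<s'$. Covering each letter by small balls shows that for $w\Subset w'$ and $s\in\bb R$ there are $v\in\mc V$ and $\epsilon>0$ with
\begin{equation}
\label{cover}
w\subset v(s-\epsilon)\;,\qquad v(s+\epsilon)\subset w'\;.
\end{equation}

Let $\mc M$ be the compact subset of $L^1(0,1)$ formed by the non-decreasing functions with values in $[0,1]$. Define $\Phi:\Omega\to\mc M^{\mc V}$ by $\Phi_v(\omega)(s)=\exp\{-H_{v(s)}(\omega)\}$. Enumerate the patterns and set
\[
\mb d(\omega,\omega')\;=\;\sum_{j\ge1}2^{-j}\,\Vert\Phi_{v_j}(\omega)-\Phi_{v_j}(\omega')\Vert_{L^1}\;.
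\]
The topology of this pseudo-metric is the \emph{soft topology}, and $\omega_n\to\omega$ refers to it. Identifying paths at distance zero yields the space $E=\Phi(\Omega)$. Its closure $\overline E$ in $\mc M^{\mc V}$ is compact. The next lemma shows that the topology does not depend on the choices made.

\begin{lemma}
\label{crit}
$\omega_n\to\omega$ if and only if, for all words $w\Subset w'$,
\begin{equation}
\label{ineq}
\limsup_n H_{w'}(\omega_n)\le H_w(\omega)\;,\qquad H_{w'}(\omega)\le\liminf_n H_w(\omega_n)\;.
\end{equation}
\end{lemma}

\begin{proof}
Convergence in $\mc M$ is convergence at the continuity points of the limit. If \eqref{ineq} holds, apply it to $v(s-\epsilon)\Subset v(s)\Subset v(s+\epsilon)$ and let $\epsilon\downarrow0$. Conversely, given $w\Subset w'$, \eqref{cover} provides a pattern $v$ and a continuity point $s$ of $\Phi_v(\omega)$ with $w\subset v(s)\subset w'$. Then $H_{v(s)}(\omega_n)\to H_{v(s)}(\omega)$, and \eqref{ineq} follows.
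\end{proof}

In particular, let $w_r$ be words with $w_r\Subset w_{r'}$ for $r<r'$. If $\omega_n\to\omega$, then $H_{w_r}(\omega_n)\to H_{w_r}(\omega)$ for all but countably many $r$. Therefore, for $g\in C_c^+$,
\begin{equation}
\label{cont}
\omega\;\mapsto\;\int_0^\infty e^{-\lambda H_{\{g\ge a\}}(\omega)}\,da\quad\text{is bounded and continuous.}
\end{equation}

Fix a pattern $v$ and one-letter patterns $\alpha$, $\beta$. Let $J$ be the interval of those $s\in(0,1)$ for which $\alpha(s)\cap\beta(s)=\varnothing$. For $\varphi\in\overline E$ and $k\ge1$ set, with $0/0=0$,
\[
\Theta_k^{v,\alpha,\beta}(\varphi)\;=\;\int_J\Big\{\varphi_{v\alpha}\Big(\frac{\varphi_{v\alpha\beta}}{\varphi_{v\alpha}}\Big)^k+\varphi_{(\alpha\beta)^k}\Big\}\,ds\;.
\]
Since $\varphi_{v\alpha\beta}\le\varphi_{v\alpha}$, this is a continuous function on $\overline E$. The integrand is non-increasing in $k$.

\begin{proposition}
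\label{polish}
A point $\varphi\in\overline E$ belongs to $E$ if and only if $\inf_k\Theta_k^{v,\alpha,\beta}(\varphi)=0$ for all $v$, $\alpha$, $\beta$. In particular, $E$ is a $G_\delta$ subset of $\overline E$, hence a Polish space.
\end{proposition}

\begin{proof}
The condition is necessary by \eqref{alt}. Assume that it holds, and take $\omega_n\in\Omega$ with $\Phi(\omega_n)\to\varphi$. Choose $s\in(0,1)$ at which every $\varphi_v$ is continuous and at which the integrand above tends to $0$ for all $(v,\alpha,\beta)$ such that $s\in J$. Almost every $s$ will do. Call the words $v(s)$, $v\in\mc V$, admissible. For admissible $w$ the limits $T_w=\lim_nH_w(\omega_n)$ exist, and they satisfy \eqref{alt} with $T$ in place of $H$.

Passing to a subsequence, assume that $\omega_n(H_w(\omega_n))$ converges to a point $y_w$ for each nonempty admissible word with $T_w<\infty$. This point lies in the last letter of $w$. Let $\Gamma_0$ be the set of pairs $(T_w,y_w)$. Let $\Gamma\subset\bb R_+\times S$ be the set of limits $(t,y)$ of sequences $(t_j,y_j)\in\Gamma_0$ with $t_j\ge t$. Every point of $\Gamma$ is the limit of a sequence $(r_n,\omega_n(r_n))$, $n\ge 1$. Hence, for an admissible word,
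\begin{equation}
\label{approach}
T_{A_1\cdots A_k}\le t_k
\end{equation}
if there are $(t_i,y_i)\in\Gamma$, with $y_i$ interior to $A_i$, such that for each $i<k$ either $t_i<t_{i+1}$ or $(t_i,y_i)=(t_{i+1},y_{i+1})$.

We claim that $\Gamma$ is a graph. Suppose that $(t,y)$, $(t,y')\in\Gamma$ and $y\ne y'$. Take disjoint admissible letters $A$, $B$ containing $y$, $y'$ in their respective interiors. Assume first that $(t,y)=(T_w,y_w)$ and $(t,y')=(T_{w'},y_{w'})$. By symmetry we may suppose that $H_w(\omega_n)\le H_{w'}(\omega_n)$ for infinitely many $n$. Then $T_{wA}=T_{wAB}=t$, contradicting \eqref{alt}. Thus $\Gamma_0$ is a graph, and each point of $\Gamma\setminus\Gamma_0$ is a limit of points of $\Gamma_0$ with strictly larger times. If $(t,y)=(T_w,y_w)$ and $(t,y')\notin\Gamma_0$, this gives again $T_{wA}=T_{wAB}=t$. If neither point is in $\Gamma_0$, \eqref{approach} gives $T_{(AB)^k}\le t+1$ for all $k$, which also contradicts \eqref{alt}. The claim is proved.

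Set $\omega(t)=y$ if $(t,y)\in\Gamma$, and $\omega(t)=\mf d$ if there is no such $y$. Property (a) of Definition \ref{soft} follows from the definition of $\Gamma$, and property (b) from \eqref{approach} and \eqref{alt}. Let $w$ be admissible. Considering its prefixes, we see that $H_w(\omega)\le T_w$. By \eqref{approach}, $T_w\le H_u(\omega)$ for every word $u\Subset w$. In view of \eqref{cover}, these two inequalities imply \eqref{ineq}. Hence $\varphi=\Phi(\omega)$.
\end{proof}

\begin{asser}
\label{avoid}
Let $\omega_n\to\omega$, $K\Subset K'$ and $0\le r<t$. Suppose that $\omega(r)\in S$ and that $\omega$ avoids $K'$ on $[r,t]$.
\begin{itemize}
\item[{\rm (a)}] If $r'>r$, then $\omega_n$ avoids $K$ on $[r',t]$ for large $n$.
\item[{\rm (b)}] If $r_n\to r$ and $\omega_n(r_n)\to\omega(r)$, then $\omega_n$ avoids $K$ on $[r_n,t]$ for large $n$.
\end{itemize}
\end{asser}

\begin{proof}
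Let $A$ and $B$ be the closed $\rho$-neighborhoods of $\omega(r)$ and $K$. Put $\sigma_j=H_{(AB)^{j-1}A}$ and $\tau_j=H_{(AB)^j}$. Choose $\rho>0$ so that $A\cap K'=\varnothing$, $B\subset K'$, and $\sigma_j(\omega_n)\to\sigma_j(\omega)$, $\tau_j(\omega_n)\to\tau_j(\omega)$ for all $j$. Let $j$ be the last index with $\sigma_j(\omega)\le r$. We cannot have $\tau_j(\omega)\le r$, since then $\sigma_{j+1}(\omega)\le r$. Hence $\tau_j(\omega)>t$. As $\omega_n$ avoids $B$ on $[\sigma_j(\omega_n),\tau_j(\omega_n))$, (a) follows.

In case (b), $\omega_n(r_n)\in A$ for large $n$. If $j\ge2$, also $\tau_{j-1}(\omega_n)<r_n$, because $\tau_{j-1}(\omega)<\sigma_j(\omega)\le r$. Thus $\sigma_j(\omega_n)\le r_n$.
\end{proof}

\begin{lemma}
\label{occ}
Let $\omega_n\to\omega$, where $\omega(t)\in S$ for almost every $t$, and let $f\in C_c^+$. Then $\limsup_nf(\omega_n(t))\le f(\omega(t))$ for almost every $t$.
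\end{lemma}

\begin{proof}
Fix a compact set $K$ and let $Z=\{r:\omega(r)\in S\setminus K\}$. By Definition \ref{soft}(a) and Assertion \ref{avoid}(a), each $r\in Z$ is the left end of a nonempty open interval $I_r$ at every point $t$ of which $\omega_n(t)\notin K$ for large $n$. The points of $Z$ outside $\bigcup_{r\in Z}I_r$ have pairwise disjoint intervals, so they form a countable set. Apply this to $K=\{f\ge a\}$ for all rational $a>0$.
\end{proof}

\begin{proposition}
\label{J1}
Let $\omega_n$, $\omega\in D(\bb R_+,S)$. Then $\omega_n$ converges to $\omega$ in the Skorohod topology if and only if $\omega_n\to\omega$ and $\bigcup_n\omega_n([0,T])$ is bounded for every $T$.
\end{proposition}

\begin{proof}
Skorohod convergence is locally uniform convergence after time changes which tend to the identity. It implies \eqref{ineq} and the boundedness.

For the converse, by the boundedness and \cite[Proposition 3.6.5]{EK}, it suffices to check the following along every subsequence, with $\omega(0-)=\omega(0)$.
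\begin{itemize}
\item[(i)] If $t_n\to t$ and $\omega_n(t_n)\to y\in S$, then $y\in\{\omega(t-),\omega(t)\}$.
\item[(ii)] If $\omega(t-)\ne\omega(t)$, there are no $t_n\le t_n'$, both tending to $t$, such that $\omega_n(t_n)\to\omega(t)$ and $\omega_n(t'_n)\to\omega(t-)$.
\end{itemize}
If (i) fails, $\omega$ avoids a ball centered at $y$ in a neighborhood of $t$. This contradicts Assertion \ref{avoid}(a) if $t>0$, and the second inequality in \eqref{ineq} if $t=0$. For (ii), apply Assertion \ref{avoid}(b) at time $t$ to small balls centered at $\omega(t-)$.
\end{proof}

\begin{corollary}
\label{landim}
Let $S=\bb N$ and $\omega_n(0)=\omega(0)=x\in S$. Then $\omega_n\to\omega$ if and only if $\mf R_m\omega_n$ converges to $\mf R_m\omega$ in the Skorohod topology for every $m\ge x$.
\end{corollary}

\begin{proof}
Here $w\Subset w$, so that $\omega_n\to\omega$ means that $H_w(\omega_n)\to H_w(\omega)$ for all $w$. The path $\mf R_m\omega$ is c\`adl\`ag \cite[Section 2]{L}. If $m\ge x$ and the letters of $w$ lie in $S_m$, then $H_w(\mf R_m\omega)=H_w(\omega)$, and likewise for $\omega_n$. Apply Proposition \ref{J1} to $S_m$.
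\end{proof}

On paths issued from a given point of $\bb N$ we have thus recovered the topology of \cite{L}, with $\bb R_+$ in place of $[0,T]$. As usual, convergence in law on $\bb R_+$ amounts to convergence in law on $[0,T]$ for all $T$ outside a countable set.

\section{A comparison principle}
\label{sec3}

For a uniformly bounded sequence of functions $F_N:E_N\to\bb R$ and $x\in S$, let
\[
F^*(x)=\sup_{\eta_N\to x}\limsup_NF_N(\eta_N)\;,\qquad F_*(x)=\inf_{\eta_N\to x}\liminf_NF_N(\eta_N)\;.
\]
A diagonal argument shows that the supremum and the infimum are attained, that $F^*$ is upper semicontinuous and that $F_*$ is lower semicontinuous. If $F^*=F_*=f$, we say that $F_N$ \emph{converges} and write $F_N\Rightarrow f$. The function $f$ is then continuous. Extracting subsequences, we see that for a compact set $K$,
\begin{equation}
\label{unif}
F^*\le G_*\text{ on }K\quad\text{implies}\quad F_N\le G_N+o(1)\text{ on }\Psi_N^{-1}(K)\;.
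\end{equation}
Here and below $o(1)$ is a sequence of constants tending to $0$.

\begin{asser}
\label{int}
Let $I\subset\bb R^m$ be a bounded box and $\mb 1=(1,\dots,1)$. Let $F_{N,s}:E_N\to[0,1]$ depend measurably on $s\in I$. If $(F_s)^*\le(F_{s+\epsilon\mb 1})_*$ whenever $\epsilon>0$ and $s$, $s+\epsilon\mb 1\in I$, then $\int_IF_{N,s}\,ds$ converges.
\end{asser}

\begin{proof}
Let $\eta_N\to x$ and $\eta'_N\to x$. By Fatou's lemma, applied twice,
\[
\limsup_N\int_IF_{N,s}(\eta_N)\,ds\;\le\;\liminf_N\int_IF_{N,s}(\eta'_N)\,ds+\big|I\setminus(I-\epsilon\mb 1)\big|\;.
\]
Let $\epsilon\downarrow0$.
\end{proof}

For $\lambda>0$ and a compact set $K$, define
\[
\Pi_KF(\eta)=\mb E_\eta\big[e^{-\lambda H_K}F(\eta^N(H_K))\,;\,H_K<\infty\big]\;,\qquad h^N_{\lambda,K}=\Pi_K1\;.
\]
A bounded function $F$ on $E_N$ is called \emph{$\lambda$-superharmonic} if $F\ge0$ and $\Pi_KF\le F$ for all compact sets $K$. It is \emph{$\lambda$-harmonic off $K$} if $\Pi_KF=F$.

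For $\gamma>0$ and a family $\mb w=(w_1,\dots,w_m)$ of nonempty words, let
\[
G^N_{\mb w}(\eta)\;=\;\mb E_\eta\Big[\exp\Big\{-\gamma\sum_{j=1}^mH_{w_j}(X_N)\Big\}\Big]\;.
\]
By \eqref{shift} and the strong Markov property, $G^N_{\mb w}$ is $m\gamma$-superharmonic, and it is $m\gamma$-harmonic off any compact set which contains the first letters of $w_1,\dots,w_m$. In particular, $M^N_\lambda g$ is $\lambda$-superharmonic and is $\lambda$-harmonic off any compact set containing $\supp g$. Moreover,
\begin{equation}
\label{bounds}
g\circ\Psi_N\;\le\;M^N_\lambda g\;\le\;\Vert g\Vert_\infty\;.
\end{equation}

Call a compact set $C$ \emph{good} if $M^N_\lambda g$ converges for all $\lambda>0$ and all $g\in C_c^+$ with support in $C$. The limit is denoted by $M_\lambda g$. Compact subsets of good sets are good, and (H1) says that compact sets of diameter less than $\delta$ are good.

The maximum principle compares functions for a fixed $N$. The next lemma compares them along different subsequences, by inserting a convergent sequence between them.

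\begin{lemma}
\label{comp}
Let $A\Subset C$, where $C$ is good. Let $F_N$, $G_N$ be uniformly bounded, with $F_N$ $\lambda$-harmonic off $A$ and $G_N$ $\lambda$-superharmonic. If $F^*\le G_*$ on $A$, then $F^*\le G_*$ on $S$.
\end{lemma}

\begin{proof}
The function equal to $\max\{F^*,0\}$ on $A$ and to $0$ elsewhere is upper semicontinuous and lies below the lower semicontinuous function $G_*$. By Hahn's insertion theorem there is a continuous function between them. Multiplying it by a cut-off, we obtain $f\in C_c^+$ with support in $C$ such that
\[
F^*\le f\ \text{ on }A\;,\qquad f\le G_*\ \text{ on }S\;.
\]

Fix $\epsilon>0$ and an integer $n\ge1$ with $f\le n\epsilon$. Set $f_0=f$ and, for $0\le k<n$,
\[
g_k=\big(f_k-(n-k-1)\epsilon\big)^+\;,\qquad f_{k+1}=f_k-M_\lambda g_k\;.
\]
The recursion is well defined: $f_k$ is continuous and $f_k\le f$, so that $g_k\in C_c^+$ has its support in $C$. We claim that $f_k\le(n-k)\epsilon$. If this holds for $k$, then $g_k\le\epsilon$, and \eqref{bounds} gives
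\[
g_k\le M_\lambda g_k\le\epsilon\;.
\]
Hence $f_{k+1}\le f_k-g_k\le(n-k-1)\epsilon$, which proves the claim. In particular, $f_n\le0$. On $\supp g_k$ we have $f_k\ge(n-k-1)\epsilon$, and each of the remaining $n-k$ steps subtracts at most $\epsilon$. Thus $f_n\ge-\epsilon$ on $B=\bigcup_k\supp g_k$. The function $p=\sum_kM_\lambda g_k=f-f_n$ therefore satisfies
\[
F^*\le p\ \text{ on }A\;,\qquad p\le G_*+\epsilon\ \text{ on }B\;.
\]

Let $p_N=\sum_kM^N_\lambda g_k$. Then $p_N\Rightarrow p$, and $p_N$ is $\lambda$-superharmonic and $\lambda$-harmonic off $B$. By \eqref{unif}, on the whole space $E_N$,
\begin{gather*}
F_N=\Pi_AF_N\le\Pi_Ap_N+o(1)\le p_N+o(1)\;,\\
p_N=\Pi_Bp_N\le\Pi_BG_N+\epsilon+o(1)\le G_N+\epsilon+o(1)\;.
\end{gather*}
Hence $F^*\le p\le G_*+\epsilon$ on $S$.
\end{proof}

\begin{lemma}
\label{words}
Fix $\gamma>0$ and words $w_j\Subset w'_j$, $1\le j\le m$. Assume either that all compact sets are good, or that $m=1$ and the letters of $w'_1$ are good. Then $(G_{\mb w})^*\le(G_{\mb w'})_*$ on $S$.
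\end{lemma}

\begin{proof}
We argue by induction on the total number of letters. Words with no letters are discarded, and both sides are equal to $1$ if none is left. Let $A_j\Subset A_j'$ be the first letters of $w_j$, $w_j'$, and let $A=\bigcup_jA_j$. Fix $j$ and $x\in A_j$. Let $\mb u$, $\mb u'$ be obtained from $\mb w$, $\mb w'$ by deleting the first letter of the $j$-th word. We have $G^N_{\mb w}\le G^N_{\mb u}$ everywhere, and $G^N_{\mb w'}=G^N_{\mb u'}$ on $\Psi_N^{-1}(A'_j)$. As $A_j'$ is a neighborhood of $x$, the induction hypothesis gives
\[
(G_{\mb w})^*(x)\le(G_{\mb u})^*(x)\le(G_{\mb u'})_*(x)=(G_{\mb w'})_*(x)\;.
\]
The inequality thus holds on $A$. Lemma \ref{comp}, with $\lambda=m\gamma$, extends it to $S$.
\end{proof}

It remains to pass from small sets to all compact sets.

\begin{asser}
\label{sep}
Assume {\rm (H1)} and {\rm (H2)}. For disjoint compact sets $A$, $B$ and $\gamma>0$,
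\[
\lim_{\lambda\to\infty}\limsup_N\sup_{\Psi_N^{-1}(A)}h^N_{\lambda,B}=0\;,\qquad
\lim_{k\to\infty}\limsup_N\sup_{\eta\in E_N}\mb E_\eta\big[e^{-\gamma H_{(AB)^k}}\big]=0\;,
\]
a supremum over the empty set being $0$.
\end{asser}

\begin{proof}
Cover $B$ by finitely many sets $\{g_i\ge1\}$, where the $g_i$ are small and have supports disjoint from $A$. Then $h^N_{\lambda,B}\le\sum_iM^N_\lambda g_i$. The continuous functions $M_\lambda g_i$ decrease to $0$ on $A$ as $\lambda\uparrow\infty$, uniformly by Dini's theorem. With \eqref{unif} this proves the first statement. Choose $\lambda\ge\gamma$ such that $h^N_{\lambda,B}\le1/2$ on $\Psi_N^{-1}(A)$ for large $N$. By the strong Markov property, $\mb E_\eta[\exp\{-\lambda H_{(AB)^k}\}]\le2^{-k}$. By Jensen's inequality, the expectation in the second statement is at most $2^{-k\gamma/\lambda}$.
\end{proof}

\begin{lemma}
\label{allgood}
Under {\rm (H1)} and {\rm (H2)}, every compact set is good.
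\end{lemma}

\begin{proof}
We first show, by a pathwise form of Schwarz's alternating method, that the union of two disjoint good sets $C_1$, $C_2$ is good. Let $g\in C_c^+$ have its support in $C_1\cup C_2$, and write $g=g_1+g_2$, where $g_i\in C_c^+$ has its support in $C_i$. For $a>0$ let $A=\{g_1\ge a\}$ and $B=\{g_2\ge a\}$. Let $u_k=ABA\cdots$ and $u'_k=BAB\cdots$ be the alternating words of length $k$. Let $t_1=H_{A\cup B}$, and let $t_2,t_3,\dots$ be the successive times at which the path reaches the other one of the two sets. Then $\{H_{u_k},H_{u'_k}\}=\{t_k,t_{k+1}\}$, so that
\[
e^{-\lambda H_{\{g\ge a\}}}\;=\;\sum_{k=1}^{2n}(-1)^{k-1}\Big(e^{-\lambda H_{u_k}}+e^{-\lambda H_{u'_k}}\Big)+e^{-\lambda t_{2n+1}}\;.
\]
Take expectations and integrate over $0<a<\Vert g\Vert_\infty$. Each term of the sum gives a convergent sequence, by Lemma \ref{words} with $m=1$ and by Assertion \ref{int} with $s=-a$. Since $t_{2n+1}\ge H_{(C_1C_2)^n}$, Assertion \ref{sep} shows that the remainder vanishes uniformly as $N\to\infty$ and then $n\to\infty$. Hence $M^N_\lambda g$ converges. By induction, every finite disjoint union of compact sets of diameter less than $\delta$ is good.

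Now fix $\lambda>0$, $x\in S$ and arbitrary compact sets $K\Subset K'$. We claim that
\begin{equation}
\label{hh}
(h_{\lambda,K})^*(x)\le(h_{\lambda,K'})_*(x)\;.
\end{equation}
Choose $\eta_N\to x$ such that the measures $\nu_N=\mb E_{\eta_N}[e^{-\lambda H_K};X_N(H_K)\in\cdot\,]$ converge weakly to a measure $\nu$ on $K$ of mass $(h_{\lambda,K})^*(x)$. Partition $K$ into finitely many Borel sets of diameter less than $\delta/2$. Given $\epsilon>0$, choose compact subsets $L_i$ of these sets with $\nu(K\setminus\bigcup_iL_i)\le\epsilon$. Sufficiently small closed neighborhoods of the $L_i$ are disjoint, lie in $K'$ and have diameter less than $\delta$. Their union is good. Let $g\in C_c^+$ have its support in this union, with $g\le1$ and $g=1$ on $\bigcup_iL_i$. By \eqref{bounds} and superharmonicity, $\nu_N(g)\le M^N_\lambda g(\eta_N)$. On the other hand, $M^N_\lambda g\le h^N_{\lambda,K'}$. Since $M^N_\lambda g$ converges,
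\[
(h_{\lambda,K})^*(x)-\epsilon\;\le\;\nu(g)\;\le\;M_\lambda g(x)\;\le\;(h_{\lambda,K'})_*(x)\;.
\]
This proves \eqref{hh}. By Assertion \ref{int}, $M^N_\lambda g$ converges for every $g\in C_c^+$.
\end{proof}

\section{Weak convergence of order parameters}
\label{sec4}

We begin with the counterpart of \cite[Theorem 4.1]{L} for a general space $S$. It involves no Markov property.

\begin{proposition}
\label{general}
Let $Y_n$, $Y$ be random soft paths. If $Y_n$ converges in law to $Y$ in $E$, then for all but countably many $s\in(0,1)$ the finite-dimensional distributions of $(H_{v(s)}(Y_n))_{v\in\mc V}$ converge to those of $(H_{v(s)}(Y))_{v\in\mc V}$. Conversely, this convergence for one $s$ implies convergence in law in $E$.
\end{proposition}

\begin{proof}
For $s$ outside a countable set, every $\Phi_v(Y)$ is almost surely continuous at $s$. The value $\Phi_v(\omega)(s)$ lies between the averages of $\Phi_v(\omega)$ over $(s-\epsilon,s)$ and over $(s,s+\epsilon)$, which are continuous on $E$. This gives the first statement. Conversely, for rational $q$ the word $v(s+q)$ is of the form $v'(s)$. Hence the values of the monotone functions $\Phi_v(Y_n)$ on a dense set converge jointly in law. An element of $\mc M$ is determined, up to an $L^1$ error $\epsilon$, by its values on a grid of mesh $\epsilon$. The second statement follows.
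\end{proof}

For order parameters, joint laws and long words can be dispensed with.

\begin{theorem}
\label{main}
The order parameter converges softly if and only if {\rm (H1)} and {\rm (H2)} hold.
\end{theorem}

\begin{proof}
Assume soft convergence. By \eqref{cont}, (H1) holds, and $M_\lambda g(x)$ is the integral of the function \eqref{cont} with respect to $P_x$. If $0\le g\le1=g(x)$, then $M_\lambda g(x)=1$ by \eqref{bounds}, so that $H_{\supp g}=0$ $P_x$-almost surely. Letting $\supp g$ shrink to $x$, we find that $\omega(0)=x$ almost surely. Consequently $H_K>0$ for every compact set $K$ which does not contain $x$, and (H2) follows by dominated convergence.

Assume now (H1) and (H2). Fix nonempty patterns $v_1,\dots,v_m$ and intervals $I_1,\dots,I_m\subset(0,1)$. With $\gamma=1$,
\[
\mb E_\eta\Big[\prod_{j=1}^m\int_{I_j}\Phi_{v_j}(X_N)(s)\,ds\Big]\;=\;\int_{I_1\times\dots\times I_m}G^N_{(v_1(s_1),\dots,v_m(s_m))}(\eta)\,ds\;.
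\]
By Lemmas \ref{allgood} and \ref{words} and Assertion \ref{int}, this sequence of functions converges. Together with the constants, the functions $\varphi\mapsto\prod_j\int_{I_j}\varphi_{v_j}$ span an algebra which separates the points of the compact space $\overline E$. By the Stone--Weierstrass theorem, for each $x$ there is a probability measure $P_x$ on $\overline E$ such that the law of $\Phi(X_N)$ under $\mb P_{\eta_N}$ converges to $P_x$ whenever $\eta_N\to x$.

It remains to show that $P_x(E)=1$. Fix $v$, $\alpha$, $\beta$ and $s\in J$, and put $A=\alpha(s)$, $B=\beta(s)$. By the strong Markov property at $H_{v(s)A}$, the expectation of the integrand of $\Theta_k^{v,\alpha,\beta}(\Phi(X_N))$ at $s$ is at most
\[
\sup_{\Psi_N^{-1}(A)}h^N_{k,B}\;+\;\mb E_{\eta_N}\big[e^{-H_{(AB)^k}}\big]\;.
\]
By Assertion \ref{sep}, this vanishes as $N\to\infty$ and then $k\to\infty$. Since $\Theta_k^{v,\alpha,\beta}$ is continuous, Fatou's lemma and dominated convergence give $\int\inf_k\Theta_k^{v,\alpha,\beta}\,dP_x=0$. Proposition \ref{polish} completes the proof.
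\end{proof}

\begin{corollary}
\label{discrete}
Let $S$ be discrete. The order parameter converges softly if and only if for all $x\ne y$ there is a probability measure $\mu_{x,y}$ on $(0,\infty]$ such that, for every sequence $\eta_N\in\ms E^x_N$, the law of the hitting time of $\ms E^y_N$ under $\mb P_{\eta_N}$ converges to $\mu_{x,y}$.
\end{corollary}

\begin{proof}
Take $\delta=1$. The small functions are multiples of indicators of points, and $M^N_\lambda 1_{\{y\}}$ is the Laplace transform of $H_{\{y\}}$. Thus (H1) is convergence in law in $[0,\infty]$, and (H2) says that the limit has no atom at $0$.
\end{proof}

We turn to the identification of the limit. A \emph{soft Markov process} on $S$ is the order parameter $X(t)=\Psi(\eta(t))$ of a single process which satisfies (A1) and for which $\Psi^{-1}(x)$ is exactly one point for each $x\in S$. Denote by $\bb P_x$ its law from this point, by $\bb E_x$ the expectation, and by $M^X_\lambda g$, $h^X_{\lambda,K}$ the corresponding functions on $S$.

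Every Hunt process on $S$ is a soft Markov process. So is the chain associated with any standard transition function on $\bb N$, that is, one for which $p_t(x,x)\to1$ as $t\downarrow0$. Indeed, such a chain has a strong Markov version which is c\`adl\`ag in the Ray--Knight compactification \cite[Sections III.35--41 and III.50]{RW}. If $\Psi$ sends the added points to $\mf d$, the resulting paths are soft.

\begin{corollary}
\label{ident}
Let $X$ be a soft Markov process. The order parameter converges softly to $X$, that is, with $P_x=\bb P_x$, if and only if
\begin{equation}
\label{HX}
M^N_\lambda g\Rightarrow M^X_\lambda g\quad\text{for all $\lambda>0$ and all small $g$.}
\end{equation}
\end{corollary}

\begin{proof}
The condition is necessary by \eqref{cont}. If it holds, $M^X_\lambda g$ is continuous. Hence the interlaced sequence of processes $\eta^1,\eta,\eta^2,\eta,\dots$ satisfies (H1). It satisfies (H2) because $H_K>0$ $\bb P_x$-almost surely for $x\notin K$. By Theorem \ref{main} its order parameter converges softly, and the terms of even rank show that the limit is $\bb P_x$.
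\end{proof}

We say that \emph{compact containment} holds if for all $\eta_N\to x$, $T>0$ and $\epsilon>0$ there is a compact set $K\subset S$ with $\inf_N\mb P_{\eta_N}[X_N([0,T])\subset K]\ge1-\epsilon$.

\begin{corollary}
\label{skor}
Suppose that the paths of $X_N$ and of the soft Markov process $X$ lie in $D(\bb R_+,S)$. Then $X_N$ converges in law to $X$ in the Skorohod topology, for all $\eta_N\to x$, if and only if \eqref{HX} and compact containment hold. For compact $S$, \eqref{HX} alone is necessary and sufficient.
\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{J1}, Corollary \ref{ident} and tightness. Conversely, fix $\eta_N\to x$ and $\epsilon>0$. Choose compact sets $K_j$ such that the set $\mc C$ of paths with $\omega([0,j])\subset K_j$ for all $j$ has probability at least $1-\epsilon$ for all $N$. Let $\mc F$ be closed in the Skorohod topology, and let $\mc F'$ be the soft closure of $\mc F\cap\mc C$. By Proposition \ref{J1}, $\mc F'\cap D(\bb R_+,S)\subset\mc F$. Hence, by Corollary \ref{ident},
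\[
\limsup_N\mb P_{\eta_N}[X_N\in\mc F]\le\bb P_x[\mc F']+\epsilon\le\bb P_x[\mc F]+\epsilon\;.\qedhere
\]
\end{proof}

Denote the resolvents of $\eta^N$ and of $X$ by
\[
U^N_\lambda F(\eta)=\mb E_\eta\int_0^\infty e^{-\lambda t}F(\eta^N(t))\,dt\;,\qquad U_\lambda f(x)=\bb E_x\int_0^\infty e^{-\lambda t}f(X(t))\,dt\;.
\]
Assume that $X$ spends no time at $\mf d$ and is stochastically continuous, in the sense that for $x\in S$ and $f\in C_c^+$,
\begin{equation}
\label{honest}
\lambda U_\lambda1_S(x)=1\;,\qquad\lim_{\lambda\to\infty}\lambda U_\lambda f(x)=f(x)\;.
\end{equation}
This holds for conservative Hunt processes, and for standard chains which are honest, that is, which satisfy $\sum_yp_t(x,y)=1$. Consider the conditions
\begin{itemize}
\item[(R$_\lambda$)] $U^N_\lambda(f\circ\Psi_N)\Rightarrow U_\lambda f$ for every $f\in C_c^+$;
\item[(D)] for all $T>0$ and $\eta_N\to x$, the infimum over compact sets $K\subset S$ of
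\[
\limsup_N\,\mb E_{\eta_N}\int_0^T1\{X_N(t)\notin K\}\,dt
\]
is $0$.
\end{itemize}
For finite $S$, (D) is the negligibility of the time spent in $\Delta_N$.

\begin{theorem}
\label{res}
Let $X$ be a soft Markov process which satisfies \eqref{honest}. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] {\rm (R$_\lambda$)} holds for some $\lambda>0$.
\item[{\rm (b)}] For every $\lambda>0$, $F_N\Rightarrow f$ implies $U^N_\lambda F_N\Rightarrow U_\lambda f$.
\item[{\rm (c)}] The order parameter converges softly to $X$, and {\rm (D)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (R$_\lambda$). Let $F_N\Rightarrow f$, $|F_N|\le1$, and let $\chi\in C_c^+$, $\chi\le1$. By \eqref{unif},
\[
\big|U^N_\lambda F_N-U^N_\lambda((\chi f)\circ\Psi_N)\big|\;\le\;\lambda^{-1}-U^N_\lambda(\chi\circ\Psi_N)+o(1)\;.
\]
Along $\eta_N\to x$ the right-hand side tends to $\lambda^{-1}-U_\lambda\chi(x)$, which vanishes as $\chi\uparrow1_S$. This proves (b) for this $\lambda$. The series $U^N_\gamma=\sum_{k\ge0}(\lambda-\gamma)^k(U^N_\lambda)^{k+1}$ converges in norm, uniformly in $N$, for $0<\gamma<2\lambda$, and the same expansion holds for $U_\gamma$. Hence (b) holds for these $\gamma$ and, by iteration, for all of them.

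Assume (b). Condition (D) follows from the limit just computed. Fix $\lambda>0$ and $K\Subset K'$. Take $\chi\in C_c^+$ with support in $K'$ and $1_K\le\chi\le1$. For $b>0$ set $\phi_N=b\,\chi\circ\Psi_N$ and
\[
u_N(\eta)\;=\;\mb E_\eta\int_0^\infty\lambda e^{-\lambda t}\Big(1-\exp\Big\{-\int_0^t\phi_N(\eta^N(r))\,dr\Big\}\Big)\,dt\;.
\]
Define $u$ in the same way for $X$. The Feynman--Kac formula gives $u_N=U^N_\lambda[\phi_N(1-u_N)]$. By the resolvent equation, $u_N=U^N_{\lambda+b}[\phi_N+(b-\phi_N)u_N]$. The right-hand side is a contraction of ratio $b/(\lambda+b)$ in $u_N$, and $u$ satisfies the analogous equation. Iterating and using (b), we obtain $u_N\Rightarrow u$.

The function $u_N\le1$ is $\lambda$-superharmonic and $\lambda$-harmonic off $K'$. Hence
\begin{equation}
\label{sand}
\Big(\inf_{\Psi_N^{-1}(K)}u_N\Big)\,h^N_{\lambda,K}\;\le\;u_N\;\le\;h^N_{\lambda,K'}\;,
\end{equation}
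an empty infimum being $1$, and likewise for $X$. By \eqref{honest}, if $x\in K$, then $\int_0^t\chi(X(r))\,dr>0$ $\bb P_x$-almost surely for every $t>0$. Thus the continuous functions $u$ increase to $1$ on $K$ as $b\uparrow\infty$, uniformly by Dini's theorem. Letting $N\to\infty$ and then $b\to\infty$ in \eqref{sand}, we find that
\[
(h_{\lambda,K})^*\le h^X_{\lambda,K'}\;,\qquad h^X_{\lambda,K}\le(h_{\lambda,K'})_*\;.
\]
If $g\in C_c^+$ and $\eta_N\to x$, it follows that $h^N_{\lambda,\{g\ge a\}}(\eta_N)\to h^X_{\lambda,\{g\ge a\}}(x)$ for all but countably many $a>0$. This gives \eqref{HX}, and (c) follows from Corollary \ref{ident}.

Assume (c), and fix $\lambda>0$, $\eta_N\to x$ and $f\in C_c^+$. Let $L(\omega)=\int_0^\infty e^{-\lambda t}f(\omega(t))\,dt$, and let $\overline L\ge L$ be its upper semicontinuous envelope for $\mb d$, which is a function on $E$. By Lemma \ref{occ} and Fatou's lemma, $\overline L=L$ $\bb P_x$-almost surely. Hence
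\[
\limsup_NU^N_\lambda(f\circ\Psi_N)(\eta_N)\;\le\;\bb E_x[\,\overline L\,]\;=\;U_\lambda f(x)\;.
\]
By (D), every limit point of the measures $U^N_\lambda(\eta_N,\cdot)\circ\Psi_N^{-1}$ on $S_{\mf d}$ gives mass $1/\lambda$ to $S$. It is dominated on $S$ by $U_\lambda(x,\cdot)$, which has the same mass. The two measures coincide, and (a) holds.
\end{proof}

\begin{example}
\label{sharp}
\rm Let $S=\{1,2\}$, let both wells be single points, and let the second one be absorbing. Let $\eta^N$ be a finite chain which leaves the first well at rate $N$ and reaches the second one through $\Delta_N$ without returning. Absorption times of finite chains are dense in law, so that $H_{\{2\}}$ may converge to any prescribed law $\mu$ on $[0,\infty)$.

Condition (H1) holds for every $\mu$, and (H2) holds only if $\mu\{0\}=0$. Thus (H2) cannot be omitted, and the limit in Theorem \ref{main} need not be Markovian. If $\mu$ is exponential, the order parameter converges softly to a Markov chain, while (D) and (R$_\lambda$) fail. Hence resolvent convergence is strictly stronger than soft convergence. Finally, finitely many values of the Laplace transform do not determine the exponential law, so finitely many values of $\lambda$ do not suffice in \eqref{HX}.
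\end{example}

\section{Applications}
\label{sec5}

\noindent{\bf 1. Trace processes.}
Suppose that each $\eta^N$ is an irreducible, recurrent Markov chain. Let $X^{\rm T}_N$ be the order parameter of its trace on $\ms E_N$. Say that $\Delta_N$ is negligible if $U^N_\lambda1_{\Delta_N}\Rightarrow0$, a condition which does not depend on $\lambda$.

\begin{corollary}
\label{trace}
Let $X$ be as in Theorem \ref{res}, with paths in $D(\bb R_+,S)$. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $\Delta_N$ is negligible, and $X^{\rm T}_N$ converges to $X$ in the Skorohod topology for all $\eta_N\to x$.
\item[{\rm (b)}] The conditions of Theorem \ref{res} hold, and $X^{\rm T}_N$ satisfies compact containment.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases $\Delta_N$ is negligible. Let $\ell(t)\le t$ be the time spent in $\ms E_N$ up to time $t$. The resolvent of the trace, applied to $f\circ\Psi_N$, is $\mb E_\eta\int_0^\infty e^{-\lambda\ell(t)}f(X_N(t))\,dt$. For $0\le f\le1$,
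\[
0\le\mb E_\eta\int_0^\infty\big(e^{-\lambda\ell(t)}-e^{-\lambda t}\big)f(X_N(t))\,dt\le\lambda^{-1}-U^N_\lambda1_{\ms E_N}(\eta)=U^N_\lambda1_{\Delta_N}(\eta)\;.
\]
Hence (R$_\lambda$) holds for the trace if and only if it holds for $\eta^N$. Compact containment implies (D) for the trace. It remains to apply Theorem \ref{res} and Corollaries \ref{ident} and \ref{skor} to the trace.
\end{proof}

For finite $S$ compact containment is automatic. We then recover the equivalence of \cite{LMS}, and we see that the implication of \cite[Theorem 5.1]{L} can be reversed when all starting points are considered. For infinite $S$, the corollary shows that the confinement of the trace, required in \cite{KL}, serves only to pass from the soft topology to the Skorohod topology.

\smallskip\noindent{\bf 2. Random walks among traps.}
Fix numbers $W_x>0$, $x\in\bb N$, with $W=\sum_xW_x<\infty$. Let $V_N\to\infty$, and let $c_N(x,y)=c_N(y,x)\ge0$ be the conductances of a connected network on $\{1,\dots,V_N\}$. Let $X_N$ be the chain with generator
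\[
(L_Nf)(x)=\frac1{W_x}\sum_yc_N(x,y)\,[f(y)-f(x)]\;,
\]
regarded as a process on $S=\bb N$. For a given arrangement of the traps, the rescaled walk on the torus studied in \cite{L} is of this form. Let $D_N(f)=\frac12\sum_{x,y}c_N(x,y)[f(y)-f(x)]^2$ and, for $x\ne y$,
\[
\cp_N(x,y)=\min\{D_N(f):f(x)=1,\ f(y)=0\}\;.
\]
Sufficient conditions for convergence to a $K$-process were given by Jara, Landim and Teixeira \cite{JLT}. Trap models on networks whose resistance metrics converge in a Gromov--Hausdorff sense were treated by Croydon, Hambly and Kumagai \cite{CHK} and by Noda \cite{N}. The next result makes no assumption on the geometry.

\begin{theorem}
\label{trap}
The chains $X_N$ converge softly if and only if $\cp_N(x,y)$ has a finite limit $\cp(x,y)$ for all $x\ne y$. In this case the limit is an honest standard chain, and {\rm (R$_\lambda$)} holds for all $\lambda$. Every state $x$ with $\sup_y\cp(x,y)=\infty$ is instantaneous.
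\end{theorem}

\begin{proof}
By reversibility,
\begin{equation}
\label{rev}
\mb P_x[X_N(t)=y]\le W_y/W_x\;.
\end{equation}
In particular, (D) holds.

Assume that the capacities have finite limits, and fix $m$. The trace of $X_N$ on $S_m$ is a chain of the same form, with conductances $c^m_N$ and with the same capacities between points of $S_m$ \cite[Section 6]{BL}. Since $c^m_N(x,y)\le\cp_N(x,y)$, these conductances are bounded. The capacities of a finite network depend continuously on its conductances. They also determine them. Indeed, their zeros determine the connected components. In a component, the Laplacian matrix with the row and column of a vertex $z$ removed has an inverse with entries $[R(x,z)+R(y,z)-R(x,y)]/2$, where $R$ is the reciprocal of the capacity and $R(x,x)=0$. Therefore $c^m_N$ converges.

It follows that for $x\ne y$ in $S_m$ the hitting time $H^m$ of $y$ by the trace converges in law under $\mb P_x$ to a strictly positive variable. Now $H^m$ is the time spent in $S_m$ before $H_{\{y\}}$. Hence $H^m\le H_{\{y\}}$ and, by \eqref{rev},
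\[
\mb E_x\big[H_{\{y\}}\wedge T-H^m\wedge T\big]\;\le\;\frac T{W_x}\sum_{z>m}W_z\;.
\]
Letting $m\to\infty$, we conclude that $H_{\{y\}}$ converges in law and that the limit has no atom at $0$. By Corollary \ref{discrete}, the chains converge softly.

Assume now soft convergence. The functions $\lambda\mapsto r^N_\lambda(x,y)=U^N_\lambda1_{\{y\}}(x)$ are locally bounded and equicontinuous. Along a subsequence they converge to limits $r_\lambda(x,y)$ for all $\lambda$, $x$, $y$. By \eqref{rev} and dominated convergence, $r_\lambda$ satisfies the resolvent equation and $\lambda\sum_yr_\lambda(x,y)=1$. For $y\ne x$,
\[
\lambda r_\lambda(x,y)\le\min\{M_\lambda1_{\{y\}}(x),\,W_y/W_x\}\;,
\]
so that $\lambda r_\lambda(x,x)\to1$ as $\lambda\to\infty$ by (H2). A non-negative family of matrices with these three properties is the resolvent of an honest standard chain $X$ \cite[Section 1.3]{A}. Theorem \ref{res}, applied to the subsequence, identifies the soft limit with $X$. Applied to the whole sequence, it yields (R$_\lambda$).

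Fix $x\ne y$ and let
\[
g^N_\lambda=\mb E_x\int_0^{H_{\{y\}}}e^{-\lambda t}1\{X_N(t)=x\}\,dt=r^N_\lambda(x,x)\big[1-h^N_{\lambda,\{y\}}(x)\,h^N_{\lambda,\{x\}}(y)\big]\;.
\]
This converges to the corresponding quantity $g_\lambda>0$ for $X$. By the Dirichlet principle, $W_x/g^N_\lambda$ is the minimum of $D_N(f)+\lambda\sum_zW_zf(z)^2$ over the functions with $f(x)=1$, $f(y)=0$ and values in $[0,1]$. Therefore
\[
0\le W_x/g^N_\lambda-\cp_N(x,y)\le\lambda W\;.
\]
Letting $N\to\infty$ and then $\lambda\downarrow0$ shows that $\cp_N(x,y)$ has a finite limit. If $X$ leaves $x$ at a finite rate $q$, then $g_\lambda\ge1/(\lambda+q)$, whence $\cp(x,y)\le qW_x$ for all $y$.
\end{proof}

\begin{example}
\label{cycle}
\rm Place the traps on a cycle with $N$ vertices, and give each edge conductance $N$. Suppose that the position of each trap $x$, divided by $N$, converges to a point $u_x\in\bb R/\bb Z$, and that these points are distinct and dense. Then $\cp_N(x,y)\to\ell^{-1}+(1-\ell)^{-1}$, where $\ell$ is the distance between $u_x$ and $u_y$. By Theorem \ref{trap}, the walks converge softly, together with their resolvents, to a chain all of whose states are instantaneous.
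\end{example}

\end{document}
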